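\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rmk}[thrm]{Remark}

\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Lk}{Lk}
\newcommand{\Dom}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}

\title[Hierarchical groups and strong shortcuts]{Hierarchical groups with strongly shortcut domains are strongly shortcut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{strongly shortcut group, relatively hyperbolic group, hierarchical space, distance formula}
\subjclass[2020]{20F65, 20F67}

\begin{document}

\begin{abstract}
We prove that a group with a hierarchical structure is strongly shortcut whenever the spaces attached to its domains are. None of these spaces need be hyperbolic. This extends the theorem of Hoda and Krishna on relatively hyperbolic groups and that of Haettel, Hoda and Petyt on hierarchically hyperbolic groups, and it applies to graph products. The main tool is a distance formula with multiplicative constant arbitrarily close to $1$. We also prove that a relatively hyperbolic group is shortcut, or strongly shortcut, if and only if its parabolics are, with no loss in the bilipschitz constant.
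\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The shortcut and strong shortcut properties are weak forms of nonpositive curvature due to Hoda \cite{Hod22,Hod24}. Hyperbolic, $\CAT(0)$ and systolic groups are strongly shortcut. Every strongly shortcut group is finitely presented, has a polynomial isoperimetric function and has simply connected asymptotic cones. It will be useful to keep track of the constant in the definition.

\begin{defn}\label{def:shortcut}
Let $K\ge 1$. A combinatorial cycle $f\colon C\to\Gamma$ in a graph is \emph{$K$-bilipschitz} if $d_\Gamma(f(p),f(q))\ge d_C(p,q)/K$ for all $p,q\in C$. A connected graph is \emph{$K$-shortcut} if its $K$-bilipschitz cycles have bounded length, and a group is \emph{$K$-shortcut} if it acts properly and cocompactly on such a graph. \emph{Shortcut} means $1$-shortcut, and \emph{strongly shortcut} means $K$-shortcut for some $K>1$.
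\end{defn}

A group may have one Cayley graph that is strongly shortcut and another that is not \cite{HR24}, so a combination theorem has to produce a suitable metric. Hoda did this for direct products and for graphs of groups with finite edge groups \cite{Hod22}. Hoda and Krishna did it for groups hyperbolic relative to strongly shortcut subgroups \cite{HK23}, using horoballs and tree-graded asymptotic cones. Haettel, Hoda and Petyt proved that hierarchically hyperbolic groups are strongly shortcut by giving them coarsely injective metrics \cite{HHP23}.

Relatively hyperbolic and hierarchically hyperbolic groups are both \emph{hierarchical groups}. This means that they satisfy the axioms of Behrstock, Hagen and Sisto \cite{BHS17,BHS19}, except that the spaces $\cC U$ attached to the domains $U\in\Dom$ are not required to be hyperbolic (see Section~\ref{sec:hier}). Our main theorem holds in this generality.

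\begin{thrm}\label{thm:main}
Let $(G,\Dom)$ be a hierarchical group. If $\cC U$ is strongly shortcut for every $U\in\Dom$, then $G$ is strongly shortcut.
\end{thrm}

For a relatively hyperbolic group, the spaces $\cC U$ are the coned-off Cayley graph and copies of Cayley graphs of the parabolics \cite[Section~9]{BHS19}. Hyperbolic spaces are strongly shortcut, so Theorem~\ref{thm:main} contains the results just quoted from \cite{HK23} and \cite{HHP23}. Its proof uses neither. It also has the following consequences.

\begin{cor}\label{cor:examples}
The following groups are strongly shortcut.
\begin{enumerate}
\item Relatively hierarchically hyperbolic groups in which the spaces attached to the minimal domains are strongly shortcut.
\item Graph products of strongly shortcut groups over finite graphs.
\item Groups acting cocompactly by simplicial isometries on piecewise Euclidean $\CAT(0)$ simplicial complexes, with finite edge stabilizers and strongly shortcut vertex stabilizers.
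\end{enumerate}
\end{cor}

For instance, the discrete Heisenberg group is strongly shortcut by a result of Hoda and Przytycki quoted in \cite{HK23}. Hence so is the graph product of five copies of it over a pentagon. This group is not hyperbolic relative to proper subgroups, and its Heisenberg subgroups prevent it from being $\CAT(0)$ or hierarchically hyperbolic. Part (3) makes use of a structure whose largest domain need not be hyperbolic.

In the setting of \cite{HK23} we obtain an exact statement. It adds the converse, preserves the constant, and includes the shortcut property as the case $K=1$.

\begin{thrm}\label{thm:relhyp}
Let $G$ be finitely generated and hyperbolic relative to $H_1,\dots,H_k$, and let $K\ge1$. Then $G$ is $K$-shortcut if and only if every $H_i$ is $K$-shortcut.
\end{thrm}

Osajda and Valiunas proved analogous equivalences for Helly and coarsely Helly groups \cite{OV24}. The constant cannot be preserved in Theorem~\ref{thm:main}: the group $\mathbb Z^2$ has a structure whose spaces are a point and two lines, whereas $18$-shortcut groups are hyperbolic \cite{HM20}. We do not prove a converse for general hierarchical groups. In particular, we leave open whether direct factors of strongly shortcut groups are strongly shortcut.

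To prove Theorem~\ref{thm:main} we express the length of a nearly isometric cycle as a sum of contributions from the domains, and then show that these contributions cannot add up to the whole length. The distance formula of \cite{BHS19} is too coarse for this purpose, because of its multiplicative error. We replace it with the following result, in which $d_U(x,y)$ is the distance between the projections of $x$ and $y$ to $\cC U$.

\begin{thrm}[Fine distance formula]\label{thm:fine}
Let $(G,\Dom)$ be a hierarchical group with constant $E$, and write $\Rel(x,y)=\{U\in\Dom : d_U(x,y)>E\}$. For every $\varepsilon>0$ there are a finite generating set $S$ of $G$ and positive $G$-invariant weights $(w_U)_{U\in\Dom}$ such that, for all $x,y\in G$,
\begin{align*}
\Bigl|\,d_S(x,y)-\sum_{U\in\Rel(x,y)}w_U\,d_U(x,y)\Bigr|&\le\varepsilon\, d_S(x,y)+1,\\
\sum_{U\in\Rel(x,y)}w_U&\le\varepsilon\, d_S(x,y)+1.
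\end{align*}
\end{thrm}

The weights decrease quickly as one descends in the nesting order. This extends an idea of \cite{HK23}, where truncated horoballs make travel in the parabolics cheap. Taking a large ball as generating set follows Hoda's Fine Milnor--\v Svarc Lemma \cite[Theorem~H]{Hod24}.

\subsection*{Structure of the paper}
Section~\ref{sec:hier} gives the axioms and the facts about them that we quote. In Section~\ref{sec:paths} we construct paths that follow a geodesic in every domain, and in Section~\ref{sec:fine} we use them to prove Theorem~\ref{thm:fine}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Corollary~\ref{cor:examples} in Section~\ref{sec:examples}. Section~\ref{sec:relhyp}, which can be read on its own, proves Theorem~\ref{thm:relhyp}.

\section{Hierarchical groups after Behrstock, Hagen and Sisto}\label{sec:hier}

Let $G$ be a finitely generated group with a fixed word metric $d_G$. Elements at $d_G$-distance $1$ are called \emph{adjacent}.

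\begin{defn}[Behrstock, Hagen and Sisto \cite{BHS17,BHS19}]\label{def:hier}
A \emph{hierarchical structure} on $G$ with constant $E\ge1$ consists of a set $\Dom$ of \emph{domains}, geodesic metric spaces $(\cC U,d_U)$ and maps $\pi_U\colon G\to\cC U$ for $U\in\Dom$, subject to the axioms below. Inside $d_U$ we write $x$ for $\pi_U(x)$.
\begin{enumerate}
\item[(H1)] Each $\pi_U$ has $E$-dense image, and $d_U(x,y)\le E$ for adjacent $x,y$.
\item[(H2)] The set $\Dom$ has a partial order $\sqsubseteq$, called \emph{nesting}, with a largest element and with chains of bounded length. We write $\sqsubset$ for proper nesting. There is a symmetric relation $\perp$, called \emph{orthogonality}, which holds only between incomparable domains, and $U\sqsubseteq V\perp W$ implies $U\perp W$. If $U\sqsubseteq T$ and some domain nested in $T$ is orthogonal to $U$, then all such domains are nested in a single $W\sqsubset T$. Domains that are neither comparable nor orthogonal are \emph{transverse}, written $U\pitchfork V$.
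\item[(H3)] There is a point $\rho^U_V\in\cC V$ whenever $U\sqsubset V$ or $U\pitchfork V$, and a map $\rho^V_U\colon\cC V\to\cC U$ whenever $U\sqsubset V$. If $U\sqsubset V$ and the points $\rho^U_W$ and $\rho^V_W$ are both defined, then they are at distance at most $E$.
\item[(H4)] For each $x\in G$ the tuple $(\pi_U(x))_U$ is $E$-consistent. Here $(b_U)_U\in\prod_U\cC U$ is \emph{$\kappa$-consistent} if
\begin{align*}
\min\{d_V(b_V,\rho^U_V),\ d_U(b_U,\rho^V_U)\}&\le\kappa\quad\text{whenever }U\pitchfork V,\\
\min\{d_V(b_V,\rho^U_V),\ d_U(b_U,\rho^V_U(b_V))\}&\le\kappa\quad\text{whenever }U\sqsubset V.
\end{align*}
\item[(H5)] If $U\sqsubset V$ and a geodesic of $\cC V$ misses the closed $E$-ball about $\rho^U_V$, then its image under $\rho^V_U$ has diameter at most $E$.
\item[(H6)] For $W\in\Dom$ and $x,y\in G$, there is a set of at most $Ed_W(x,y)+E$ domains $T\sqsubset W$, each with $d_W(x,\rho^T_W)\le Ed_W(x,y)+E$, such that every $U\sqsubset W$ with $d_U(x,y)>E$ is nested in one of them.
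\item[(H7)] Given pairwise orthogonal domains $U_j$ and points $q_j\in\cC U_j$, some $x\in G$ satisfies $d_{U_j}(x,q_j)\le E$ for all $j$, and $d_V(x,\rho^{U_j}_V)\le E$ whenever $U_j\sqsubset V$ or $U_j\pitchfork V$.
\item[(H8)] For each $\kappa$, there is a bound on $d_G(x,y)$ over all pairs with $\sup_U d_U(x,y)\le\kappa$.
\end{enumerate}
We call $(G,\Dom)$ a \emph{hierarchical group} if in addition $G$ acts on $\Dom$ with finitely many orbits, preserving $\sqsubseteq$ and $\perp$, and this action lifts to an action on $\bigsqcup_U\cC U$ by isometries $g\colon\cC U\to\cC(gU)$ for which $g\pi_U(x)$ and the points $g\rho^U_V$ are uniformly close to $\pi_{gU}(gx)$ and $\rho^{gU}_{gV}$. It is \emph{hierarchically hyperbolic} if all the $\cC U$ are hyperbolic, and \emph{relatively hierarchically hyperbolic} if this holds for all non-minimal $U$.
\end{defn}

\begin{rmk}
We have made the usual normalization that projections are coarsely onto. In \cite{BHS17,BHS19} projections are set-valued; choosing points and enlarging $E$ gives the form above. After replacing $\pi_U(x)$ by $x\pi_{x^{-1}U}(1)$ and enlarging $E$ again, we have $d_{gU}(gx,gy)=d_U(x,y)$ for all $g,x,y,U$. We assume this throughout, including in Theorem~\ref{thm:fine}.
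\end{rmk}

We quote two results. The first depends only on (H2). The second is proved in \cite{BHS19} for hierarchical spaces, with no hyperbolicity assumption; see also \cite[Theorem~1.12]{BHS17}.

\begin{lem}[{\cite[Lemma~2.2]{BHS19}}]\label{lem:N}
There is an integer $N$ such that every set of pairwise non-transverse domains has at most $N$ elements.
\end{lem}

\begin{thrm}[{Realization \cite[Theorem~3.1]{BHS19}}]\label{thm:real}
For each $\kappa\ge1$ there is a $\theta\ge0$ such that, for every $\kappa$-consistent tuple $(b_U)_U$, some $z\in G$ satisfies $d_U(z,b_U)\le\theta$ for all $U$.
\end{thrm}

Until the end of Section~\ref{sec:main} we fix a hierarchical group $(G,\Dom)$, the constants $E$ and $N$, and the constant $\theta$ corresponding to $\kappa=5E$.

\begin{lem}\label{lem:three}
Given three elements of $G$, there are at most $N$ domains in which their projections are pairwise more than $2E$ apart.
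\end{lem}

\begin{proof}
If $U\pitchfork V$, then by (H4) two of the three elements project within $E$ of $\rho^V_U$, or two project within $E$ of $\rho^U_V$. So the domains in question are pairwise non-transverse.
\end{proof}

The next lemma is immediate from (H4) and (H5).

\begin{lem}\label{lem:bgi}
Let $U\sqsubset V$ and $p\in G$. If a geodesic from $\pi_V(p)$ to $q\in\cC V$ misses the closed $E$-ball about $\rho^U_V$, then $d_U(p,\rho^V_U(q))\le2E$. If moreover $q=\pi_V(p')$ with $p'\in G$, then $d_U(p,p')\le3E$.
\end{lem}

\section{Gromov products and monotone paths}\label{sec:paths}

Hierarchy paths in relatively hierarchically hyperbolic spaces are obtained in \cite[Section~6]{BHS19} by realizing tuples that lie on chosen geodesics. We also realize such tuples, but we select them by a running maximum of Gromov products, which requires no hyperbolicity.

Fix distinct $x,y\in G$. For each $U$, let $\ell_U=d_U(x,y)$, choose a geodesic $\gamma_U\colon[0,\ell_U]\to\cC U$ from $\pi_U(x)$ to $\pi_U(y)$, and define $h_U\colon\cC U\to[0,\ell_U]$ by
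\[ h_U(q)=\tfrac12\bigl(\ell_U+d_U(x,q)-d_U(q,y)\bigr). \]
The triangle inequality gives the following properties.
\begin{enumerate}
\item[(a)] The function $h_U$ is $1$-Lipschitz, and $h_U(\gamma_U(t))=t$.
\item[(b)] We have $h_U(q)\le d_U(x,q)$ and $\ell_U-h_U(q)\le d_U(q,y)$.
\item[(c)] The function $h_U$ is nondecreasing along geodesics starting at $\pi_U(x)$, and nonincreasing along geodesics starting at $\pi_U(y)$.
\end{enumerate}
For $p\in G$ we write $h_U(p)$ for $h_U(\pi_U(p))$. Choose any sequence $x=p_0,\dots,p_m=y$ in which consecutive terms are adjacent, and set
\[ t_U(j)=\max_{i\le j}h_U(p_i). \]
Thus $t_U(j)$ is nondecreasing in $j$, with $t_U(0)=0$ and $t_U(m)=\ell_U$.

\begin{prop}\label{prop:path}
There are elements $x=z_0,z_1,\dots,z_m=y$ of $G$ such that $d_U\bigl(z_j,\gamma_U(t_U(j))\bigr)\le\theta$ for all $U$ and $j$.
\end{prop}

\begin{proof}
Fix $j$, and write $t_U=t_U(j)$ and $b_U=\gamma_U(t_U)$. By Theorem~\ref{thm:real}, it is enough to show that $(b_U)_U$ is $5E$-consistent.

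Let $U\pitchfork V$. If $x$ and $y$ both project within $E$ of $\rho^V_U$, then $d_U(b_U,\rho^V_U)\le3E$. The same holds with $U$ and $V$ exchanged. Otherwise, by (H4) and symmetry, we may assume that $d_U(y,\rho^V_U)\le E$ and $d_V(x,\rho^U_V)\le E$. If $t_V\le2E$, then $d_V(b_V,\rho^U_V)\le3E$. If $t_V>2E$, then by (b) some $i\le j$ has $d_V(x,p_i)>2E$. Hence $d_V(p_i,\rho^U_V)>E$, and (H4) gives $d_U(p_i,\rho^V_U)\le E$. By (b) again, $\ell_U-t_U\le d_U(p_i,y)\le2E$, so $d_U(b_U,\rho^V_U)\le3E$.

Now let $U\sqsubset V$, suppose that $d_V(b_V,\rho^U_V)>5E$, and let $D$ be the closed $E$-ball about $\rho^U_V$. It suffices to show that one of $\pi_U(x),\pi_U(y)$ is within $3E$ of $b_U$ and within $2E$ of $\rho^V_U(b_V)$. If $\gamma_V$ misses $D$, then $\pi_U(x)$ has this property by Lemma~\ref{lem:bgi}. So suppose that $\gamma_V(s)\in D$. Then $|t_V-s|>4E$, and $h_V(D)\subseteq[s-2E,s+2E]$ by (a).

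Assume first that $t_V<s-4E$. By (c), we have $h_V\le t_V$ on every geodesic from $\pi_V(x)$ to $b_V$ or to $\pi_V(p_i)$ with $i\le j$. These geodesics therefore miss $D$. Lemma~\ref{lem:bgi} and (b) give
\[ d_U(x,\rho^V_U(b_V))\le2E\quad\text{and}\quad t_U\le\max_{i\le j}d_U(x,p_i)\le3E. \]
Assume instead that $t_V>s+4E$, and choose $i\le j$ with $h_V(p_i)=t_V$. By (c), we have $h_V\ge t_V$ on geodesics from $\pi_V(y)$ to $b_V$ and to $\pi_V(p_i)$, so they miss $D$. This time we get
\[ d_U(y,\rho^V_U(b_V))\le2E\quad\text{and}\quad\ell_U-t_U\le d_U(p_i,y)\le3E.\qedhere \]
\end{proof}

\section{A Cayley graph with a fine distance formula}\label{sec:fine}

The \emph{depth} $|U|$ of a domain is the largest $k$ for which there is a chain $U=U_k\sqsubset\dots\sqsubset U_0$. It is $G$-invariant and less than $N$. For a parameter $\eta\in(0,1)$, to be chosen later, define
\[ \sigma(x,y)=\sum_{U\in\Rel(x,y)}\eta^{|U|}d_U(x,y),\qquad \nu(x,y)=\sum_{U\in\Rel(x,y)}\eta^{|U|}. \]
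A bounded error in each $d_U(x,y)$ changes the first sum by a bounded multiple of the second. The next lemma, a weighted relative of the passing-up lemma \cite[Lemma~2.5]{BHS19}, makes such errors negligible when $\eta$ is small.

\begin{lem}\label{lem:count}
The sets $\Rel(x,y)$ are finite, and there is a constant $A$, depending only on $E$ and $N$, such that $\nu(x,y)\le A\bigl(\eta\,\sigma(x,y)+1\bigr)$ for all $x,y\in G$.
\end{lem}

\begin{proof}
For each $W$, let $\mathcal T(W)$ be the set of domains given by (H6). Let $\mathcal T$ be the smallest set that contains the largest domain and contains $\mathcal T(W)$ whenever it contains $W$. Then $\Rel(x,y)\subseteq\mathcal T$. Indeed, given $U\in\Rel(x,y)$, take $W\in\mathcal T$ of maximal depth with $U\sqsubseteq W$. If $U\ne W$, then $U$ is nested in a member of $\mathcal T(W)$, which has greater depth than $W$.

Let $m_k$ be the number of members of $\mathcal T$ of depth at most $k$. Let $s_k$ be the sum of $d_W(x,y)$ over the $W\in\Rel(x,y)$ of depth less than $k$. Then $m_0=1$, and (H6) gives
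\[ m_k\le1+Es_k+2E^2m_{k-1}. \]
By induction these numbers are finite. As $s_k$ is nondecreasing, we also get $m_k\le A_0(1+s_k)$ for $k<N$, where $A_0$ depends only on $E$ and $N$. Finally $\eta^ks_k\le\eta\,\sigma(x,y)$, so
\[ \nu(x,y)\le\sum_{k<N}\eta^km_k\le A_0N\bigl(1+\eta\,\sigma(x,y)\bigr).\qedhere \]
\end{proof}

The function $\sigma$ need not satisfy the triangle inequality. As a substitute, we use truncations of the functions $h_U$. Fix $x\ne y$ and keep the notation of Section~\ref{sec:paths}. Let $\varphi_U(t)$ be the length of $[0,t]\cap[3E,\ell_U-3E]$, the second interval being empty if $\ell_U<6E$. The function $\varphi_U$ is nondecreasing and $1$-Lipschitz, and
\begin{equation}\label{eq:phi}
t'-t\le\varphi_U(t')-\varphi_U(t)+6E\qquad(0\le t\le t'\le\ell_U).
\end{equation}
For $p\in G$, put $f_U(p)=\varphi_U(h_U(p))$.

\begin{lem}\label{lem:lip}
For all $p,q\in G$ we have $\sum_U\eta^{|U|}\,|f_U(p)-f_U(q)|\le\sigma(p,q)+NE$.
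\end{lem}

\begin{proof}
Since $|f_U(p)-f_U(q)|\le d_U(p,q)$, the domains in $\Rel(p,q)$ contribute at most $\sigma(p,q)$, and every other domain contributes at most $E$. Suppose that $d_U(p,q)\le E$ and $f_U(p)\ne f_U(q)$. The interval between $h_U(p)$ and $h_U(q)$ has length at most $E$ and meets $(3E,\ell_U-3E)$, so $2E<h_U(p)<\ell_U-2E$. By (b), the projections of $x$, $y$ and $p$ to $\cC U$ are pairwise more than $2E$ apart. There are at most $N$ such domains, by Lemma~\ref{lem:three}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fine}]
We may assume that $\varepsilon<1$. Put $B=(6E+2\theta)A$, and fix $\eta$ so small that $1-B\eta>1/(1+\varepsilon)$ and $2A\eta\le\varepsilon$. Let $R$ be large enough that $R'=(1-B\eta)R-B$ exceeds $NE$, and set
\[ S=\{g\in G\setminus\{1\} : \sigma(1,g)\le R\}. \]
As $\sigma$ is symmetric and left-invariant, $S$ is symmetric. It contains the original generators, by (H1). Every $g\in S$ satisfies $d_U(1,g)\le\max\{E,R\eta^{-N}\}$ for all $U$, so $S$ is finite by (H8). Note that $d_S(p,q)\le1$ if and only if $\sigma(p,q)\le R$.

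Fix $x\ne y$. Summing Lemma~\ref{lem:lip} along a geodesic of $\Cay(G,S)$ from $x$ to $y$ gives
\[ \sum_U\eta^{|U|}\varphi_U(\ell_U)\le(R+NE)\,d_S(x,y). \]
The left side is at least $\sigma(x,y)-6E\nu(x,y)$. By Lemma~\ref{lem:count},
\begin{equation}\label{eq:lower}
(1-B\eta)\,\sigma(x,y)\le(R+NE)\,d_S(x,y)+B.
\end{equation}

For the opposite bound, take the elements $z_j$ of Proposition~\ref{prop:path} and define
\[ \tau(j)=\sum_U\eta^{|U|}\varphi_U(t_U(j))=\sum_U\eta^{|U|}\max_{i\le j}f_U(p_i). \]
This is nondecreasing, with $\tau(0)=0$ and $\tau(m)\le\sigma(x,y)$. Since $\sigma(p_j,p_{j+1})=0$, Lemma~\ref{lem:lip} gives $\tau(j+1)-\tau(j)\le NE$. For $i\le j$, Proposition~\ref{prop:path} and \eqref{eq:phi} give
\[ d_U(z_i,z_j)\le\varphi_U(t_U(j))-\varphi_U(t_U(i))+6E+2\theta. \]
Multiply by $\eta^{|U|}$, sum over $U\in\Rel(z_i,z_j)$, and apply Lemma~\ref{lem:count} to $z_i,z_j$. The result is
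\[ (1-B\eta)\,\sigma(z_i,z_j)\le\tau(j)-\tau(i)+B. \]
So $d_S(z_i,z_j)\le1$ whenever $\tau(j)-\tau(i)\le R'$. Starting from $i=0$, pass repeatedly from $i$ to the largest $j\le m$ with $\tau(j)-\tau(i)\le R'$. Each move that does not end at $m$ increases $\tau$ by more than $R'-NE$. Hence
\begin{equation}\label{eq:upper}
(R'-NE)\bigl(d_S(x,y)-1\bigr)\le\sigma(x,y).
\end{equation}

Since $1-B\eta>1/(1+\varepsilon)>1-\varepsilon$, inequalities \eqref{eq:lower} and \eqref{eq:upper} show that, once $R$ is large enough, all $x,y\in G$ satisfy
\[ (1-\varepsilon)\,d_S(x,y)-1\le\sigma(x,y)/R\le(1+\varepsilon)\,d_S(x,y)+1. \]
If also $R\ge2A$, then Lemma~\ref{lem:count} gives
\[ \nu(x,y)/R\le A\eta\bigl(2d_S(x,y)+1\bigr)+A/R\le\varepsilon\,d_S(x,y)+1. \]
The weights $w_U=\eta^{|U|}/R$ are therefore as required.
\end{proof}

\section{Polygons and the proof of the main result}\label{sec:main}

We use the antipodal form of the strong shortcut property.

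\begin{defn}[Hoda \cite{Hod24}]
Let $0<\xi<1$ and $M>0$. We say that a geodesic metric space $Y$ has \emph{$\xi$-shortcuts above scale $M$} if every $1$-Lipschitz map to $Y$ from a Riemannian circle of length $L\ge M$ sends some antipodal pair to points at distance less than $\xi L/2$. The space $Y$ is \emph{strongly shortcut} if this holds for some $\xi$ and $M$.
\end{defn}

For graphs this agrees with Definition~\ref{def:shortcut}, by \cite[Proposition~3.5]{Hod22} and \cite[Theorem~B]{Hod24}. Hyperbolic geodesic spaces and $\CAT(0)$ spaces are strongly shortcut \cite[Theorem~D]{Hod24}.

Assume now that every $\cC U$ is strongly shortcut. As there are finitely many orbits of domains, we may fix $\xi$ and $M$ that work for all of them. Consider a \emph{polygon} in $G$, that is, a sequence $(x_i)$ indexed by $\mathbb Z/2n\mathbb Z$. Its side lengths, perimeter and defects in a domain $U$ are
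\[ a_{U,i}=d_U(x_i,x_{i+1}),\qquad P_U=\sum_ia_{U,i},\qquad\Delta_{U,i}=P_U-2d_U(x_i,x_{i+n}). \]
Note that $\Delta_{U,i}=\Delta_{U,i+n}\ge0$.

\begin{lem}\label{lem:polygon}
If $P_U\ge M$, then $(1-\xi)P_U\le2\max_i\Delta_{U,i}+2\max_ia_{U,i}$.
\end{lem}

\begin{proof}
Call the two maxima $\Delta$ and $a$. Joining the points $\pi_U(x_i)$ by geodesics gives a $1$-Lipschitz map $\alpha$ from a circle of length $P_U$, with marked points $u_i$ sent to $\pi_U(x_i)$. Both arcs from $u_i$ to $u_{i+n}$ have length at least $(P_U-\Delta)/2$, so $u_{i+n}$ is within $\Delta/2$ of the antipode of $u_i$. Any point $u$ of the circle is within $a/2$ of some $u_i$, and its antipode $\bar u$ is then within $(a+\Delta)/2$ of $u_{i+n}$. Thus $d_U(\alpha(u),\alpha(\bar u))\ge P_U/2-\Delta-a$. For some $u$ the left side is less than $\xi P_U/2$.
\end{proof}

Call a domain $U$ \emph{round} if $P_U>\max\{M,48E\}$ and $\Delta_{U,i}\le P_U/4$ for all $i$. Call the side $i$ \emph{heavy} for $U$ if $a_{U,i}>P_U/3$. Each domain has at most two heavy sides.

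\begin{lem}\label{lem:heavy}
Two transverse round domains have a heavy side in common.
\end{lem}

\begin{proof}
Let $U\pitchfork V$ be round. For $W\in\{U,V\}$ and all $i$,
\begin{equation}\label{eq:round}
d_W(x_i,x_{i+n})\ge\tfrac38P_W>\tfrac13P_W+2E.
\end{equation}
Color $i$ red if $d_U(x_i,\rho^V_U)\le E$, and blue otherwise. Red vertices project within $2E$ of one another in $\cC U$. By (H4), blue vertices project within $2E$ of one another in $\cC V$. So \eqref{eq:round} shows that $i$ and $i+n$ always have different colors. In particular both colors occur, and we may choose a red $i$ with $i+1$ blue. Then $i+1+n$ is red and $i+n$ is blue, whence
\begin{align*}
a_{U,i}&\ge d_U(x_{i+1},x_{i+1+n})-2E>\tfrac13P_U,\\
a_{V,i}&\ge d_V(x_i,x_{i+n})-2E>\tfrac13P_V.\qedhere
\end{align*}
\end{proof}

We can now prove Theorem~\ref{thm:main}, in a quantitative form. Lemma~\ref{lem:N} plays the part that finite dimension plays in Hoda's treatment of $\CAT(0)$ cube complexes \cite{Hod22}.

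\begin{thrm}
Suppose that every $\cC U$ has $\xi$-shortcuts above scale $M$. Then $G$ has a finite generating set $S$ such that $\Cay(G,S)$ has $\bigl(1-\frac{1-\xi}{110N}\bigr)$-shortcuts above some scale.
\end{thrm}

\begin{proof}
Put $n=\lceil10N/(1-\xi)\rceil$ and $\beta=1/(10n)$, so that $\frac{1-\xi}{110N}\le\beta\le\frac1{100}$. Let $S$ and $(w_U)_U$ be given by Theorem~\ref{thm:fine}, for an $\varepsilon$ to be chosen at the end. Consider a $1$-Lipschitz map from a circle of length $L\ge2$ to $\Cay(G,S)$ that sends every antipodal pair to points at distance at least $(1-\beta)L/2$. We must bound $L$.

Take $2n$ equally spaced points on the circle, and vertices $x_i$ within $1/2$ of their images. Then $d_S(x_i,x_j)\le L$ for all $i,j$, and
\[ d_S(x_i,x_{i+1})\le\frac L{2n}+1,\qquad d_S(x_i,x_{i+n})\ge(1-\beta)\frac L2-1. \]
Write $e=\varepsilon L+1$. The constants implicit in the notation $O(e)$ will depend only on $E$, $N$, $\xi$ and $M$, and in particular not on $\varepsilon$.

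Let $\mathcal U=\bigcup_{i,j}\Rel(x_i,x_j)$, a finite set. The second inequality of Theorem~\ref{thm:fine} gives $\sum_{U\in\mathcal U}w_U\le4n^2e$. Domains outside $\Rel(x_i,x_j)$ have $d_U(x_i,x_j)\le E$, so the first inequality gives
\[ \sum_{U\in\mathcal U}w_U\,d_U(x_i,x_j)=d_S(x_i,x_j)+O(e) \]
for all $i,j$. Define the \emph{mass} of $\mathcal V\subseteq\mathcal U$ to be $\mu(\mathcal V)=\sum_{U\in\mathcal V}w_UP_U$. It follows that
\begin{equation}\label{eq:mass}
(1-\beta)L-O(e)\le\mu(\mathcal U)\le L+O(e),
\end{equation}
and that, for each $i$,
\begin{equation}\label{eq:sums}
\sum_{U\in\mathcal U}w_U\,a_{U,i}\le\frac L{2n}+O(e),\qquad\sum_{U\in\mathcal U}w_U\,\Delta_{U,i}\le\beta L+O(e).
\end{equation}
Let $\mathcal N$ be a maximal set of pairwise non-transverse round domains in $\mathcal U$. We bound $\mu(\mathcal U)$ in three parts.

\emph{Domains that are not round.} Those with $P_U\le\max\{M,48E\}$ have total mass $O(e)$. Each of the others satisfies $P_U<4\sum_{i=0}^{n-1}\Delta_{U,i}$. By \eqref{eq:sums}, the mass of this part is at most
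\[ 4n\beta L+O(e)=0.4L+O(e). \]

\emph{Domains in $\mathcal N$.} The terms in \eqref{eq:sums} are nonnegative, so each single term obeys the bound given there. Lemma~\ref{lem:polygon} then yields $(1-\xi)w_UP_U\le(2\beta+1/n)L+O(e)$ for $U\in\mathcal N$. Since $|\mathcal N|\le N$,
\[ \mu(\mathcal N)\le\frac{1.2N}{(1-\xi)n}L+O(e)\le0.12L+O(e). \]

\emph{Round domains outside $\mathcal N$.} Let $I$ be the set of sides that are heavy for some member of $\mathcal N$, so $|I|\le2N$. A round domain $U\in\mathcal U\setminus\mathcal N$ is transverse to a member of $\mathcal N$, by maximality. Hence $P_U<3\sum_{i\in I}a_{U,i}$, by Lemma~\ref{lem:heavy}. By \eqref{eq:sums}, the mass of this part is at most
\[ \frac{3N}nL+O(e)\le0.3L+O(e). \]

Comparing with \eqref{eq:mass} gives $0.99L\le0.82L+O(e)$. Thus $L\le Q(\varepsilon L+1)$ for a constant $Q$ independent of $\varepsilon$. With $\varepsilon=1/(2Q)$ we conclude that $L\le2Q$.
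\end{proof}

\section{Graph products and actions on \texorpdfstring{$\CAT(0)$}{CAT(0)} complexes}\label{sec:examples}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Part (1) follows from Theorem~\ref{thm:main}, since hyperbolic spaces are strongly shortcut. For the other parts we use the fact that a strongly shortcut group has a strongly shortcut Cayley graph \cite[Theorem~C]{Hod24}.

(2) Choose such a Cayley graph for each vertex group. Berlyne and Russell \cite[Theorem~4.22]{BR22} give the graph product a relatively hierarchically hyperbolic group structure in which the minimal domains carry copies of the chosen graphs, so (1) applies. (For the passage from the streamlined axioms to those of Definition~\ref{def:hier}, see \cite[Proposition~1.11]{BHS19} and \cite[Lemma~2.18]{CCT26}.)

(3) Let $G$ act on $Y$ as in the statement. We may assume that $Y$ is not a point. The group $G$ is finitely generated, since its vertex stabilizers are and $Y$ is connected and cocompact. As $Y$ has finitely many shapes, the following facts hold \cite[Chapter~I.7]{BH99}. Its vertices are uniformly separated. A geodesic of bounded length is a concatenation of boundedly many segments, each lying in a simplex. If the directions from a vertex $u$ to points $p$ and $q$ are at distance at least $\pi$ in the link $\Lk(u)$, then $[p,u]\cup[u,q]$ is a local geodesic, and hence equals $[p,q]$ since $Y$ is $\CAT(0)$.

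Edge stabilizers are finite, so each edge lies in finitely many simplices. Thus each $\Lk(v)$ is locally finite, and $G_v$ acts on it properly and cocompactly. For $v$ in a set of representatives of the vertex orbits, choose a strongly shortcut Cayley graph of $G_v$ and a finite subcomplex $F_v$ whose $G_v$-translates cover $\Lk(v)$. For $u\in Gv$, let $\cC u$ be the copy of this Cayley graph on the coset $\{h : hv=u\}$. For $p\in Y\setminus\{u\}$, let $\psi_u(p)$ be an element $h$ of this coset such that $hF_v$ contains the direction from $u$ to $p$. Only finitely many translates of $F_v$ come within $\pi$ of $F_v$ in $\Lk(v)$. So there is a constant $E_0$ such that, for any choices made in defining $\psi_u(p)$ and $\psi_u(q)$,
\begin{equation}\label{eq:angle}
u\notin[p,q]\quad\Longrightarrow\quad d_u(\psi_u(p),\psi_u(q))\le E_0.
\end{equation}
The case $p=q$ shows that the maps $\psi_u$ are equivariant up to an error of $E_0$. A segment contains finitely many vertices, so for fixed $p,q\in Y$ we also have
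\begin{equation}\label{eq:bounded}
\sup\bigl\{d_u(\psi_u(gp),\psi_u(gq)) : g\in G,\ u\in Y^{(0)}\setminus\{gp,gq\}\bigr\}<\infty.
\end{equation}

Let $\Dom=\{Y\}\sqcup Y^{(0)}$, with $\cC Y=Y$. Declare the vertices to be nested in $Y$ and pairwise transverse. Fix the midpoint $o$ of an edge, and set
\[ \pi_Y(g)=go,\quad\pi_u(g)=\psi_u(go),\quad\rho^u_Y=u,\quad\rho^Y_u=\psi_u,\quad\rho^{u'}_u=\psi_u(u'), \]
with $\rho^Y_u(u)$ arbitrary. We check the axioms for large $E$.

Axioms (H2) and (H3) are trivial, and (H5) follows from \eqref{eq:angle}. So does (H6), using the vertices on $[xo,yo]$. The nested case of (H4) holds by definition. The transverse case follows from \eqref{eq:angle}, because $u\in[go,u']$ and $u'\in[go,u]$ cannot both hold when $u\ne u'$. The Lipschitz condition in (H1) follows from \eqref{eq:bounded}, and $Go$ is coarsely dense in $Y$. If $h$ is a vertex of $\cC u$, with $u=hv$, then $\pi_u(h)$ is uniformly close to $h$ by coarse equivariance, and $ho$ is uniformly close to $u$. Moreover $\pi_{u'}(h)$ is uniformly close to $\rho^u_{u'}$ for $u'\ne u$, by \eqref{eq:bounded} applied to $o$ and $v$. This completes (H1) and proves (H7).

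For (H8), we show that only finitely many $g$ satisfy $\sup_Ud_U(1,g)\le\kappa$. Cut $[o,go]$ into boundedly many nondegenerate segments lying in simplices $\Sigma_1,\dots,\Sigma_k$. There are finitely many possibilities for $\Sigma_1$, as it contains $o$. If the point where the $j$th segment ends and the next begins is not a vertex, then $\Sigma_j$ and $\Sigma_{j+1}$ share an edge. If it is a vertex $u$, then they contain the directions from $u$ to $o$ and to $go$, and $d_u(\psi_u(o),\psi_u(go))\le\kappa$. In either case $\Sigma_j$ leaves finitely many possibilities for $\Sigma_{j+1}$. Finally $\Sigma_k$ contains the edge with midpoint $go$, which leaves finitely many possibilities for $g$.

Thus $(G,\Dom)$ is a hierarchical group. The space $Y$ and the graphs $\cC u$ are strongly shortcut, so Theorem~\ref{thm:main} applies.
\end{proof}

\section{Relative hyperbolicity with no loss in the constant}\label{sec:relhyp}

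A subset of a geodesic space is \emph{Morse} if, for all $\lambda$ and $c$, the $(\lambda,c)$-quasigeodesics with endpoints on it lie in a common bounded neighborhood of it. This property is preserved by quasi-isometries. Let $G$ be hyperbolic relative to $H_1,\dots,H_k$, and let $S$ be a finite generating set. We use the following facts about $\Cay(G,S)$.
\begin{enumerate}
\item[(R1)] Each $H_i$ is Morse, and hence finitely generated and undistorted \cite[Lemma~4.15]{DS05}.
\item[(R2)] In any asymptotic cone, every embedded circle lies in an ultralimit of parabolic cosets, because the cone is tree-graded with respect to these limits \cite[Theorem~A.1 and Section~2]{DS05}.
\item[(R3)] There is a constant $C$ with the following property. If two elements are adjacent, or lie in a common parabolic coset other than $gH_i$, then their nearest point projections to $gH_i$ are at distance at most $C$ \cite{Sis13}.
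\end{enumerate}
By (R1), Theorem~\ref{thm:relhyp} follows from the two propositions below. The first makes the parabolics cheap, as in \cite{HK23,OV24}. It does so by lengthening all other edges, which leaves the given $K$-shortcut graphs unchanged. The use of (R2) to locate a long cycle comes from \cite{HK23}.

\begin{prop}
If every $H_i$ is $K$-shortcut, then so is $G$.
\end{prop}

\begin{proof}
Let $H_i$ act properly and cocompactly on a $K$-shortcut graph $\Lambda_i$, and fix a vertex $v_i\in\Lambda_i$. By (R1), there is a $C'$ with $d_{\Lambda_i}(hv_i,h'v_i)\le C'd_S(h,h')$ for all $i$ and all $h,h'\in H_i$. The graph $G\times_{H_i}\Lambda_i$ consists of one copy of $\Lambda_i$ for each coset of $H_i$. Call these copies \emph{pieces}. Fix a positive integer $T\ge2KCC'$. Form a graph $\Gamma$ from the disjoint union of the set $G$ and all the pieces by joining each $g\in G$ to each $gs$ with $s\in S$, and to each $[g,v_i]$, by a new path of length $T$. Then $\Gamma$ is connected, and $G$ acts on it properly and cocompactly.

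An \emph{excursion} from a piece $P$ is an edge path of positive length that meets $P$ exactly at its endpoints.

\begin{claim}
The endpoints of an excursion of length $\ell$ are at distance at most $\ell/(2K)$.
\end{claim}

We may assume that the endpoints are distinct, so that the excursion visits $G$. Let $g_0,\dots,g_m$ be the elements visited, in order, with immediate repetitions deleted. Then $\ell\ge mT$. The endpoints are $[g_0,v_i]$ and $[g_m,v_i]$, where $g_0H_i=g_mH_i$ is the coset of $P$. Consecutive $g_j$ are adjacent in $\Cay(G,S)$ or lie in the coset of another piece. By (R3) we have $d_S(g_0,g_m)\le Cm$, so the endpoints are at distance at most $CC'\ell/T$. This proves the claim.

Suppose that $\Gamma$ has $K$-bilipschitz cycles $c_j$ of lengths $L_j\to\infty$. Fix a non-principal ultrafilter $\omega$; the statements below hold for $\omega$-almost all $j$. In the asymptotic cone with scaling factors $L_j$ and basepoints on $c_j$, the cycles converge to an embedded circle. The inclusion $G\to\Gamma$ is a quasi-isometry, and each piece is at uniformly bounded Hausdorff distance from its coset. By (R2), the circle lies in the ultralimit of a sequence of pieces $P_j$.

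Cut $c_j$ at vertices into eight arcs of length $L_j/8+O(1)$. The cut points are within $o(L_j)$ of $P_j$ along $\omega$. If one of the arcs missed $P_j$, we could extend it at both ends by shortest paths to $P_j$. This would give an excursion of length $L_j/8+o(L_j)$ with endpoints at distance at least $L_j/(8K)-o(L_j)$, contrary to the claim. So all eight arcs meet $P_j$. Any excursion from $P_j$ contained in $c_j$ therefore has length $\ell\le L_j/2$, and so has endpoints at distance at least $\ell/K$. By the claim there is no such excursion, and $c_j$ lies in $P_j$. Since $d_{P_j}\ge d_\Gamma$, the cycle $c_j$ is $K$-bilipschitz in $P_j$. This bounds $L_j$, a contradiction.
\end{proof}

\begin{prop}
A Morse subgroup $H$ of any $K$-shortcut group $G$ is $K$-shortcut.
\end{prop}

\begin{proof}
Let $G$ act properly and cocompactly on a $K$-shortcut graph $(\Gamma,d)$. Let $Z$ be the $H$-orbit of a vertex, and let $\pi\colon\Gamma\to Z$ be a nearest point projection. The set $Z$ is Morse, so it is sublinearly contracting by a theorem of Arzhantseva, Cashen, Gruber and Hume \cite[Theorem~1.4]{ACGH17}. In particular, there is an integer $r_0\ge1$ such that
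\begin{equation}\label{eq:contract}
d(p,Z)\ge\max\{r_0,d(p,q)\}\quad\Longrightarrow\quad d(\pi(p),\pi(q))\le\frac{d(p,Z)}{2K}.
\end{equation}
Put $r_1=(5K+1)r_0$. Let $\Lambda$ be the subgraph spanned by the vertices within $R$ of $Z$. By the Morse property, we may take the integer $R\ge r_1$ so large that $\Lambda$ contains every geodesic of $\Gamma$ whose endpoints are within $r_1$ of $Z$. Then $\Lambda$ is connected, and $H$ acts on it properly and cocompactly. Let $c$ be a $K$-bilipschitz cycle of $\Lambda$.

\begin{claim}
Let $\alpha$ be an edge path in $c$ of length $\ell\le|c|/2$. If all vertices of $\alpha$ are at distance at least $r_0$ from $Z$, and its endpoints $p,q$ are within $r$ of $Z$, then $\ell\le5Kr$.
\end{claim}

Set $p_0=p$, and obtain $p_{j+1}$ from $p_j$ by moving a distance $d(p_j,Z)$ along $\alpha$, stopping on reaching $p_m=q$. The last step falls short of $d(p_{m-1},Z)$ by at most $r$, so $\sum_{j<m}d(p_j,Z)\le\ell+r$. By \eqref{eq:contract}, $d(\pi(p),\pi(q))\le(\ell+r)/(2K)$. Geodesics of $\Gamma$ from $p$ to $\pi(p)$, from $\pi(p)$ to $\pi(q)$ and from $\pi(q)$ to $q$ all lie in $\Lambda$. Hence
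\[ \frac\ell K\le d_\Lambda(p,q)\le2r+\frac{\ell+r}{2K}, \]
and the claim follows.

Suppose that $|c|>10KR+2$. By the claim with $r=R$, every edge path in $c$ of length $\lfloor5KR\rfloor+1$ has a vertex at distance less than $r_0$ from $Z$. So a vertex of $c$ farther than $r_0$ from $Z$ lies on an arc of length at most $5KR$ whose endpoints are at distance exactly $r_0$ from $Z$ and whose other vertices are farther away. By the claim with $r=r_0$, this arc has length at most $5Kr_0$. Thus all of $c$ lies within $r_1$ of $Z$, where $d_\Lambda$ and $d$ agree. It follows that $c$ is $K$-bilipschitz in $\Gamma$, and so its length is bounded.
\end{proof}

\end{document}
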